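\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The Schottky problem for non-K\"ahler threefolds]
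{The Schottky problem for intermediate Jacobians of non-K\"ahler
\texorpdfstring{\(\ddb\)}{ddbar}-threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every principally polarized abelian variety is the
intermediate Jacobian of a simply connected, rationally connected
compact complex threefold satisfying the \(\ddb\)-lemma. All abelian
varieties of a given dimension occur in one connected family of
non-K\"ahler threefolds with \(b_2=2\), and so do all principally
polarized complex tori of positive index. The proof uses the limiting
mixed Hodge structure of a degeneration whose monodromy cone is the
whole space of quadratic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Let \(X\) be a smooth projective threefold with \(h^{1,0}=h^{3,0}=0\).
Its intermediate Jacobian
\[
J(X)=\HH^3(X;\CC)\big/\bigl(F^2\HH^3(X;\CC)+\HH^3(X;\ZZ)\bigr)
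\]
is an abelian variety of dimension \(g=h^{2,1}\), principally polarized
by the cup product. The Schottky problem for threefolds asks which
principally polarized abelian varieties arise in this way.

C.~H.~Clemens and P.~Griffiths showed that rational threefolds give only
products of Jacobians of curves \cite{CG72}. Conic bundles over the
plane give Prym varieties \cite{Bea77b}, and these are dense in the
moduli space \(\mathcal A_g\) exactly when \(g\le5\) \cite{Bea77a}.
V.~Kanev related pencils of del Pezzo surfaces to Prym--Tyurin varieties
of covers of \(\PP^1\) whose monodromy is a finite Weyl group
\cite{Kan89}. V.~Alexeev, R.~Donagi, G.~Farkas, E.~Izadi and A.~Ortega
proved that the Prym--Tyurin varieties attached to \(W(E_6)\) are dense
in \(\mathcal A_6\) \cite{ADFIO20}. In all these constructions the
number of moduli of the abelian variety grows linearly with \(g\),
whereas \(\dim\mathcal A_g=g(g+1)/2\). For \(g\ge7\) we know of no
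earlier construction of a threefold, projective or not, whose
intermediate Jacobian is a general member of \(\mathcal A_g\).

The definition of \(J(X)\) needs only a Hodge decomposition, so the
problem makes sense for every compact complex threefold satisfying the
\(\ddb\)-lemma. Smoothings of singular varieties supply many non-K\"ahler
threefolds of this kind. R.~Friedman \cite{Fri19} and C.~Li \cite{Li22}
treated Clemens manifolds. K.-W.~Chen \cite{Che24} and T.-J.~Lee
\cite{Lee24} deduced the \(\ddb\)-lemma, and criteria for the
Hodge--Riemann relations, from a non-degeneracy condition on the
monodromy of a semi-stable degeneration. Their results describe Hodge
structures that lie far out along a nilpotent orbit. They do not allow
one to prescribe the Hodge structure.

\subsection{Statements of the main results}
We solve the Schottky problem for compact \(\ddb\)-threefolds in every
dimension \(g\). There turns out to be no restriction.

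\begin{theorem}[= Corollary \ref{cor:ppav}]
\label{thm:intro-ppav}
Let \((A,\Theta)\) be a principally polarized abelian variety of
positive dimension. There is a simply connected, rationally connected
compact \(\ddb\)-threefold \(X\) with \(h^{3,0}(X)=0\) and \(b_2(X)=2\)
such that the cup product polarizes \(\HH^3(X;\CC)\) and
\(J(X)\cong(A,\Theta)\) as principally polarized abelian varieties.
\end{theorem}

Here \emph{rationally connected} means that two general points lie on
the image of a holomorphic map from \(\PP^1\). Theorem
\ref{thm:intro-ppav} follows from a surjectivity statement in which no
positivity is assumed.

\begin{theorem}[= Theorem \ref{thm:surjective} and Proposition \ref{prop:rc}]
\label{thm:intro-period}
For each \(g\ge1\) there is a smooth proper family
\(\{X_b\}_{b\in B^\circ}\) over a connected complex manifold with the
following properties.
\begin{enumerate}
\item Each \(X_b\) is a simply connected, rationally connected threefold
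whose Fr\"olicher spectral sequence degenerates at \(E_1\). Its non-zero
Hodge numbers are
\[
h^{0,0}=h^{3,3}=1,\qquad h^{1,1}=h^{2,2}=2,\qquad h^{2,1}=h^{1,2}=g.
\]
\item Let \(\Lambda\) be a unimodular symplectic lattice of rank \(2g\)
and \(F\subset\Lambda_\CC\) any Lagrangian subspace. There are a point
\(b\in B^\circ\) and an isometry
\(\HH^3(X_b;\ZZ)/\mathrm{torsion}\cong\Lambda\) that carries
\(F^2\HH^3(X_b;\CC)\) to \(F\). The point \(b\) can be chosen so that the
period map to the Lagrangian Grassmannian is a submersion at \(b\).
\end{enumerate}
\end{theorem}

In particular, all of \(\mathcal A_g\) is realized by complex structures
on one closed six-manifold. The threefolds \(X_b\) are not K\"ahler, and
we make no claim about the problem for projective threefolds.

Let us outline the proof. We glue rational threefolds along copies of a
rational surface \(S\), following a tree, and smooth the result. Each
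double surface contributes a smoothing parameter
\(t_v=\exp(2\pi\sqrt{-1}z_v)\). The period matrix of the smoothing has
the form
\[
\tau=\sum_v z_vM_v+\sigma,
\]
where the \(M_v\) are integral symmetric matrices and \(\sigma\) is
holomorphic across \(t=0\). The matrices \(M_v\) are computed from the
linear relations among a collection of roots in
\(K_S^\perp\subset\HH^2(S;\ZZ)\).

The idea of testing dominance of a period map at a tree of rational
curves whose ends are labelled by roots comes from \cite{ADFIO20}. There
the root lattice is definite, so all the \(M_v\) are semi-definite of the
same sign. We take \(K_S^\perp\) indefinite and of large rank. We can
then arrange that the \(M_v\) span all symmetric matrices and satisfy a
relation \(\sum n_vM_v=0\) with every \(n_v>0\). Moving \(z\) in the
direction \(\sqrt{-1}(n_v)\) makes \(\sigma\) nearly constant and leaves
\(\sum z_vM_v\) unchanged. This lets us solve for any value of \(\tau\).

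\section{Preliminaries}

\subsection*{Notation}
Singular cohomology has rational coefficients unless others are shown.
For a compact complex threefold \(X\) we write \(\HH^3(X)_\ZZ\) for
\(\HH^3(X;\ZZ)\) modulo torsion. It carries the unimodular symplectic
form \(Q(\eta,\eta')=-\int_X\eta\cup\eta'\). We write \(\Sym_g\) for the
space of complex symmetric \(g\times g\) matrices.

\subsection{The \texorpdfstring{\(\ddb\)}{ddbar}-lemma and intermediate Jacobians}
\label{subsec:triples}

\begin{definition}
A \emph{Lagrangian triple of genus \(g\)} is a unimodular symplectic
lattice \((\Lambda,Q)\) of rank \(2g\) together with a Lagrangian subspace
\(F\subset\Lambda_\CC\). It is \emph{non-degenerate} if
\(F\cap\bar F=0\). In that case the hermitian form
\(\sqrt{-1}\,Q(\eta,\bar\eta')\) on \(F\) is non-degenerate, and its
number of negative eigenvalues is the \emph{index}. We call
\(\Lambda_\CC/(F+\Lambda)\), with the form \(Q\), a \emph{principally
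polarized complex torus} of that index.
\end{definition}

The tori of index zero are the principally polarized abelian varieties.

Fix a symplectic basis \(\mathbf a_1,\dots,\mathbf a_g,
\mathbf b_1,\dots,\mathbf b_g\) with
\(Q(\mathbf b_j,\mathbf a_k)=\delta_{jk}\). The \(g\)-dimensional
subspaces transverse to the span of the \(\mathbf a_j\) are
\begin{equation}
\label{eq:chart}
F_\tau=\operatorname{span}\Bigl\{\mathbf b_j+\sum_k\tau_{jk}\mathbf a_k
\Bigm| 1\le j\le g\Bigr\}.
\end{equation}
The subspace \(F_\tau\) is Lagrangian if and only if \(\tau\in\Sym_g\),
and then the hermitian form has matrix \(2\operatorname{Im}\tau\). The
group \(\mathrm{Sp}_{2g}(\ZZ)\) is Zariski dense in
\(\mathrm{Sp}_{2g}(\CC)\), which acts transitively on Lagrangian
subspaces. Hence every Lagrangian triple is isomorphic to one with
\(F=F_\tau\).

\begin{lemma}[{\cite[(5.21)]{DGMS75}, \cite[Lemma 1.4, Corollary 1.6]{Fri19}}]
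\label{lem:ddbar}
Let \(X\) be a compact complex threefold whose Fr\"olicher spectral
sequence degenerates at \(E_1\). Suppose that \(h^{p,0}=h^{0,p}=0\) for
\(p>0\). Then \((\HH^3(X)_\ZZ,Q,F^2)\) is a Lagrangian triple, and it is
non-degenerate if and only if \(X\) satisfies the \(\ddb\)-lemma.
\end{lemma}

When this triple is non-degenerate, its torus is \(J(X)\).

\subsection{Deformations of normal crossing varieties}
\label{subsec:def}
Let \(X_0\) be a compact simple normal crossing space without triple
points, and put
\(\mathscr T^i=\mathscr Ext^i(\Omega^1_{X_0},\OO_{X_0})\). We use the
following facts. For the first two see \cite{Pal76,Fri83,DF89}. The third
is \cite[Proposition 11.4]{KM92}.
\begin{itemize}
\item[(D1)] A section of \(\mathscr T^0\) is a collection of vector fields
on the components that are tangent to the double loci and agree on them.
The sheaf \(\mathscr T^1\) is supported on the double loci, where it is
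the tensor product of the two normal bundles. Also \(\mathscr T^2=0\).
\item[(D2)] If
\(\HH^2(X_0;\mathscr T^0)=\HH^1(X_0;\mathscr T^1)=0\), then the base \(B\)
of the semi-universal deformation of \(X_0\) is smooth, and
\(T_0B\to\HH^0(X_0;\mathscr T^1)\) is surjective.
\item[(D3)] Let \(\pi\colon X_0\to C_0\) be a morphism of connected
compact complex spaces with \(\pi_*\OO_{X_0}=\OO_{C_0}\) and
\(R^1\pi_*\OO_{X_0}=0\). Then \(\pi\) extends to a morphism from the
semi-universal deformation of \(X_0\) to a deformation of \(C_0\) over
the same base.
\end{itemize}

\subsection{The limiting mixed Hodge structure}
Let \(h\colon\mathcal Z\to\Delta\) be a semi-stable degeneration. Thus
\(\mathcal Z\) is a manifold, \(h\) is proper and smooth over the
punctured disk, and \(Z_0=h^{-1}(0)\) is a reduced simple normal crossing
divisor. Let \(\Omega^\bullet_h\) be the relative logarithmic de Rham
complex. Let \(\HH^k_{\lim}\) be the hypercohomology of its restriction
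to \(Z_0\).

\begin{theorem}[Steenbrink {\cite{Ste76}, \cite[Chapter 11]{PS08}}]
\label{thm:steenbrink}
\leavevmode
\begin{enumerate}
\item The sheaf \(\mathbf R^kh_*\Omega_h^\bullet\) is locally free, with
fiber \(\HH^k_{\lim}\) at \(0\). The Gauss--Manin connection on it has a
logarithmic pole with nilpotent residue.
\item If the components of \(Z_0\) are K\"ahler, then the spectral
sequence \(\HH^q(Z_0;\Omega^p_h|_{Z_0})\Rightarrow\HH^{p+q}_{\lim}\)
degenerates at \(E_1\). It defines the Hodge filtration
\(F^\bullet_{\lim}\) of a mixed Hodge structure.
\item If moreover \(Z_0\) has no triple points and has double locus
\(D\), then there is an exact sequence of mixed Hodge structures
\[
\HH^k(Z_0)\longrightarrow\HH^k_{\lim}\longrightarrow\HH^{k-1}(D)(-1).
\]
The first map is restriction from \(\HH^k(Z_0)=\HH^k(\mathcal Z)\) to a
nearby fiber.
\end{enumerate}
\end{theorem}

The total space \(\mathcal Z\) need not be K\"ahler. Accounts in this
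generality are given in \cite[\S2]{Fri19} and \cite[\S2.2]{Che24}.

\section{A construction of the family}

Fix \(g\ge1\) for the rest of the paper.

\subsection{A configuration of roots}
\label{subsec:roots}
Let \((\lambda_i)_{i\in I}\) be the following list of linear forms in
\(\xi=(\xi_1,\dots,\xi_g)\). It contains \(\xi_j+\xi_k\) and
\(\xi_j-\xi_k\) once for each pair \(j<k\), and it contains each
\(\xi_j\) four times. Write
\[
\lambda_i=\sum_j\epsilon_{ij}\xi_j,\qquad
I_j=\{i\in I\mid\epsilon_{ij}\ne0\}.
\]
Each \(I_j\) has \(\ell=2g+2\ge4\) elements. Choose a permutation
\(\nu_j\) of \(I_j\) consisting of a single cycle.

Let \(S\) be the blow-up of \(\PP^2\) at \(n=2|I|+2g\ell\) distinct
points, no three of them collinear. Let \(H\) be the class of a line, and
label the exceptional classes as
\[
p_i^{+},\ p_i^{-}\quad(i\in I),\qquad
u_{ji},\ w_{ji}\quad(1\le j\le g,\ i\in I_j).
\]
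By a \emph{root} we mean a class \(e-e'\) or \(H-e-e'-e''\), where
\(e,e',e''\) are distinct classes from this list. Roots have square
\(-2\). They span the \(n\)-dimensional space
\(K_S^\perp\subset\HH^2(S)\).

Consider the roots
\begin{align*}
\delta_i&=p_i^+-p_i^- &&(i\in I),\\
\alpha_{ji}&=H-u_{ji}-w_{ji}-p_i^{\epsilon_{ij}} &&(i\in I_j),\\
\beta_{ji}&=H-u_{j,\nu_j(i)}-w_{ji}-p_i^{-\epsilon_{ij}} &&(i\in I_j),
\end{align*}
where \(p_i^{\pm1}\) means \(p_i^\pm\). Add further roots whose images
form a basis of \(K_S^\perp\) modulo the span of these. Call the
resulting set of roots \(\cR\).

\begin{lemma}
\label{lem:relations}
The rational solutions of \(\sum_{r\in\cR}c_rr=0\) are given by
\[
c_{\alpha_{ji}}=\xi_j,\qquad c_{\beta_{ji}}=-\xi_j,\qquad
c_{\delta_i}=\lambda_i(\xi)\qquad(\xi\in\QQ^g),
\]
with \(c_r=0\) for the added roots. In particular \(|\cR|=n+g\).
\end{lemma}

\begin{proof}
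The added roots have coefficient zero by their choice. The coefficients
of \(w_{ji}\) and \(u_{j,\nu_j(i)}\) give
\(c_{\alpha_{ji}}=-c_{\beta_{ji}}=c_{\alpha_{j,\nu_j(i)}}\).
Since \(\nu_j\) is a cycle, this common value depends only on \(j\). Call
it \(\xi_j\). We have
\[
\sum_{i\in I_j}(\alpha_{ji}-\beta_{ji})
=-\sum_{i\in I}\epsilon_{ij}\delta_i,
\]
so the relation reduces to
\(\sum_i(c_{\delta_i}-\lambda_i(\xi))\delta_i=0\). The \(\delta_i\) are
linearly independent, and the description follows. The count holds
because \(\cR\) spans \(K_S^\perp\).
\end{proof}

Write \(c_r(\xi)\) for these coefficients. We now define a tree with a
central vertex \(o\), whose other vertices form the set
\[
V=\{1,\dots,g\}\sqcup\cR .
\]
The parent of \(\alpha_{ji}\) is \(j\), and the parent of every other
element of \(V\) is \(o\). Thus the leaves are the elements of \(\cR\).
Put
\begin{equation}
\label{eq:flux}
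h_r(\xi)=c_r(\xi)\,r\quad(r\in\cR),\qquad
h_j(\xi)=\xi_j\sum_{i\in I_j}\alpha_{ji}\quad(1\le j\le g).
\end{equation}
For \(v\in V\), let \(q_v(\xi)=h_v(\xi)^2\) be the self-intersection
number on \(S\). It is a quadratic form in \(\xi\).

\begin{lemma}
\label{lem:cone}
The \(q_v\) span the space of quadratic forms on \(\QQ^g\). Moreover,
there are positive integers \(n_v\), \(v\in V\), with
\(\sum_vn_vq_v=0\).
\end{lemma}

\begin{proof}
The class \(\sum_{i\in I_j}\alpha_{ji}\) is \(\ell H\) minus \(3\ell\)
distinct exceptional classes. Hence
\[
q_j=\ell(\ell-3)\,\xi_j^2,\qquad q_{\delta_i}=-2\lambda_i^2 .
\]
Since \(\ell>3\), the non-negative rational combinations of the \(q_v\)
include \(\pm\xi_j^2\) and \(-(\xi_j\pm\xi_k)^2\). They therefore include
\(\pm\xi_j\xi_k\), and so every rational quadratic form. Write
\(-\sum_vq_v\) as such a combination and clear denominators.
\end{proof}

\subsection{The central fiber}
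For \(v\in\{o,1,\dots,g\}\), put \(Y_v=S\times\PP^1\).

Let \(r\in\cR\). We write \(r=E'-E''\) for disjoint \((-1)\)-curves
\(E',E''\subset S\), as follows. If \(r=e-e'\), take the two exceptional
curves. If \(r=H-e-e'-e''\), take the curves of classes \(H-e-e'\) and
\(e''\). Let \(S\to\bar S_r\) contract \(E'\) and \(E''\) to points
\(P'\) and \(P''\).

There is a smooth rational curve \(L_r\subset\bar S_r\) through \(P'\)
and \(P''\) with \(L_r^2\ge1\). In the first case take the line through
the two points, which has square \(1\). In the second case take the image
of a general curve of class \(H-e''\). That curve has square \(0\) and
meets each of \(E'\) and \(E''\) once, so its image is smooth of square
\(2\).

Choose a double cover \(\varphi\colon L_r\to\PP^1\) with
\(\varphi^{-1}(0)=\{P',P''\}\). Let
\(\Gamma_r\subset\bar S_r\times\PP^1\) be its graph, and set
\[
Y_r=\operatorname{Bl}_{\Gamma_r}(\bar S_r\times\PP^1).
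\]
The curve \(\Gamma_r\) is transverse to \(\bar S_r\times\{0\}\). So the
fiber \(D_r\) of \(Y_r\to\PP^1\) over \(0\) is the blow-up of
\(\bar S_r\) at \(P'\) and \(P''\), which is \(S\).

\begin{lemma}
\label{lem:leaf}
The threefold \(Y_r\) has no cohomology in odd degrees. The Gysin map
\(\HH^2(D_r)\to\HH^4(Y_r)\) has kernel \(\QQ r\). Finally,
\(\HH^2(Y_r;T_{Y_r}(-D_r))=0\).
\end{lemma}

\begin{proof}
The first claim follows from the blow-up formula, since \(\Gamma_r\) is
rational. The image of \(\HH^2(Y_r)\to\HH^2(S)\) is spanned by
\(\HH^2(\bar S_r)\) and \(E'+E''\), so it equals \(r^\perp\). The Gysin
map is the transpose of this restriction, which gives the second claim.

Put \(Z=\bar S_r\times\PP^1\). Let \(\mu\colon Y_r\to Z\) be the blow-up
and \(\mathcal N\) the normal bundle of \(\Gamma_r\). There is an exact
sequence
\[
0\to T_{Y_r}\to\mu^*T_Z\to\mathcal Q\to0,
\]
where \(\mathcal Q\) is the tautological quotient bundle on the
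exceptional divisor, and \(\mathbf R\mu_*\mathcal Q=\mathcal N\). It is
therefore enough to show that
\[
\HH^2\bigl(Z;T_Z\otimes\OO_{\PP^1}(-1)\bigr)=0,\qquad
\HH^1\bigl(\Gamma_r;\mathcal N\otimes\varphi^*\OO_{\PP^1}(-1)\bigr)=0 .
\]
The first sheaf is
\((T_{\bar S_r}\boxtimes\OO(-1))\oplus(\OO_{\bar S_r}\boxtimes\OO(1))\),
and the K\"unneth formula applies. The bundle \(\mathcal N\) is an
extension of the normal bundle of \(L_r\) in \(\bar S_r\) by
\(\varphi^*T_{\PP^1}\). After twisting, these line bundles have degrees
\(L_r^2-2\ge-1\) and \(2\), so neither has first cohomology.
\end{proof}

For every \(v\in V\), let \(D_v=S\) be the fiber of \(Y_v\to\PP^1\) over
\(0\). Glue \(D_v\) by the identity of \(S\) to a fiber of the parent
component. For the children of a given vertex, use fibers over distinct
non-zero points of \(\PP^1\). We obtain a simple normal crossing
threefold
\[
X_0=Y_o\cup\bigcup_{v\in V}Y_v
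\]
with projective components and disjoint double surfaces \(D_v\). The
projections to \(\PP^1\) combine to a morphism \(\pi\colon X_0\to C_0\)
onto a tree of rational curves. This morphism is smooth over the nodes.

\subsection{The smoothing}

\begin{proposition}
\label{prop:smoothing}
There are a polydisk \(B\) with coordinates \((t,s)\), where
\(t=(t_v)_{v\in V}\), flat proper deformations \(f\colon\cX\to B\) of
\(X_0\) and \(\cC\to B\) of \(C_0\), and a \(B\)-morphism
\(\Pi\colon\cX\to\cC\) extending \(\pi\), with the following property.
The node of \(C_0\) under \(D_v\) has a neighborhood
\[
U_v=\{(x,y,t,s)\mid xy=t_v,\ |x|,|y|<1\}\subset\cC
\]
over which \(\Pi\) is a submersion.
\end{proposition}

\begin{proof}
All the normal bundles of the \(D_v\) are trivial. By (D1),
\(\mathscr T^1=\bigoplus_v\OO_{D_v}\). Since \(S\) is rational,
\(\HH^1(\mathscr T^1)=0\) and \(\HH^0(\mathscr T^1)=\CC^V\).

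Order the components so that parents precede children. Filter
\(\mathscr T^0\) by the subsheaves of vector fields that vanish on the
first \(k\) components. By (D1), the graded piece belonging to a leaf
\(r\) is \(T_{Y_r}(-D_r)\). The piece belonging to a product component has
the form
\[
(T_S\boxtimes\OO(d))\oplus(\OO_S\boxtimes\OO(d')),
\]
with \(d=0\) for the vertex \(o\) and \(d=-1\) otherwise. We have
\(\HH^2(S;T_S)=0\), and \(\HH^q(S;\OO_S)=0\) for \(q>0\). By the
K\"unneth formula and Lemma \ref{lem:leaf}, no graded piece has second
cohomology. Hence \(\HH^2(\mathscr T^0)=0\). By (D2), the semi-universal
deformation \(f\colon\cX\to B\) has a smooth base, and \(T_0B\to\CC^V\)
is surjective.

The derived direct image of each \(\OO_{Y_v}\) on \(\PP^1\) is
\(\OO_{\PP^1}\). The sequence
\(0\to\OO_{X_0}\to\bigoplus\OO_{Y_v}\to\bigoplus\OO_{D_v}\to0\) then gives
\(\mathbf R\pi_*\OO_{X_0}=\OO_{C_0}\). So (D3) provides \(\cC\) and
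\(\Pi\). Near the node under \(D_v\), the space \(\cC\) has an equation
\(xy=t_v\) for some function \(t_v\) on \(B\).

At a point of \(D_v\), lift two local coordinates of \(D_v\) to \(\cX\).
Together with \(\Pi\), they define a local map \(\cX\to\cC\times\CC^2\)
between spaces flat over \(B\). This map is a local isomorphism on the
central fiber, and hence a local isomorphism. By properness, \(\Pi\) is
smooth over a neighborhood of the node.

It follows that \(xy=t_v\) is also a local equation for \(\cX\) along
\(D_v\). So the surjection \(T_0B\to\CC^V\) is \((\mathrm dt_v)_v\), and
the \(t_v\) are part of a coordinate system. Rescaling the coordinates
and shrinking \(B\) completes the proof.
\end{proof}

We shall shrink \(B\) whenever necessary. The space \(\cX\) is smooth,
and \(f\) is a submersion over the connected manifold
\[
B^\circ=\{(t,s)\in B\mid t_v\ne0\text{ for all }v\in V\}.
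\]
The fibers \(X_b\), \(b\in B^\circ\), form the family of Theorem
\ref{thm:intro-period}. Each of them is fibered over \(\PP^1\).

\section{The monodromy and the limiting Hodge filtration}

\subsection{The topology of a smooth fiber}
The manifold \(U_v\) is contractible, so by Ehresmann's theorem
\(\Pi^{-1}(U_v)\) is diffeomorphic to \(S\times U_v\) over \(U_v\). Away
from the \(D_v\), the map \(f\) is a submersion. This gives the following
description of \(X=X_b\) for \(b\in B^\circ\).

Let \(Y_v^\circ\) be \(Y_v\) with a tubular neighborhood
\(S\times(\text{disk})\) of each of its double surfaces removed. Then
\(X\) is obtained by joining the \(Y_v^\circ\) with necks
\(S\times A_v\), where \(A_v\) is the annulus \(xy=t_v\). The geometric
monodromy around \(t_v=0\) is the identity outside the \(v\)th neck. On
that neck it is the product of \(\mathrm{id}_S\) with a Dehn twist of
\(A_v\). All these twists have the same sense with respect to the complex
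orientations.

Orient the core circle of \(A_v\) as a boundary component of the base of
\(Y_v^\circ\). Restricting to \(S\times S^1\) and integrating over the
circle defines maps
\[
\rho_v\colon\HH^3(X)\to\HH^2(S),\qquad \rho=(\rho_v)_{v\in V}.
\]
Put \(W=\ker\rho\).

\begin{proposition}
\label{prop:topology}
\leavevmode
\begin{enumerate}
\item The image of \(\rho\) is \(\{(h_v(\xi))_v\mid\xi\in\QQ^g\}\). Thus
\(\HH^3(X)/W\cong\QQ^g\).
\item The subspace \(W\) is Lagrangian.
\item The manifold \(X\) is simply connected, with \(b_2=2\) and
\(b_3=2g\).
\item Let \(T_v\) be the monodromy on \(\HH^3(X)\) around \(t_v=0\), and
put \(N_v=T_v-1\). Then \(\operatorname{im}N_v\subset W\subset\ker N_v\),
and
\begin{equation}
\label{eq:PL}
Q(N_v\eta,\eta')=\kappa\,\rho_v(\eta)\cdot\rho_v(\eta')
\end{equation}
for a sign \(\kappa\) independent of \(v\).
\end{enumerate}
\end{proposition}

\begin{proof}
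(1) The surface \(S\) has no odd cohomology. So the second and third
cohomology groups of a neck are both copies of \(\HH^2(S)\), and the
Mayer--Vietoris sequence reads
\begin{equation}
\label{eq:MV}
\bigoplus_{v\in V}\HH^2(S)\longrightarrow\HH^3(X)\longrightarrow
\bigoplus_{v\in V\cup\{o\}}\HH^3(Y_v^\circ)\longrightarrow
\bigoplus_{v\in V}\HH^2(S).
\end{equation}
For a leaf \(r\), the Gysin sequence and Lemma \ref{lem:leaf} show that
restriction to the boundary identifies \(\HH^3(Y_r^\circ)\) with
\(\QQ r\). Every other piece is \(S\times\Sigma\), where \(\Sigma\) is a
sphere with holes, and its third cohomology is
\(\HH^2(S)\otimes\HH^1(\Sigma)\). Such a class is determined by its
periods over the boundary circles. These periods are subject only to the
condition that their oriented sum vanishes.

Hence a tuple \((k_v)\) lies in the image of \(\rho\) if and only if
\[
k_r=c_rr\ \ (c_r\in\QQ),\qquad
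k_j=\sum_{i\in I_j}k_{\alpha_{ji}},\qquad
\sum_{r\in\cR}c_rr=0 .
\]
Now apply Lemma \ref{lem:relations} and \eqref{eq:flux}.

(2) We have just seen that each \(\HH^3(Y_v^\circ)\) injects into the
cohomology of its boundary. So \(W\) is the image of the first map in
\eqref{eq:MV}. Let \(\chi_v\) be a radial function on \(A_v\) that equals
\(0\) near one end and \(1\) near the other. Then \(W\) is spanned by the
classes of the forms \(\omega\wedge\mathrm d\chi_v\), extended by zero,
where \(\omega\) is a closed \(2\)-form on \(S\) with rational class. We
have
\[
Q([\omega\wedge\mathrm d\chi_v],\eta)=\pm[\omega]\cdot\rho_v(\eta).
\]
Therefore \(W^\perp=\ker\rho=W\).

(3) Parts (1) and (2) give \(b_3=2g\). A leaf piece \(Y_r^\circ\) is a
blow-up of \(\bar S_r\times(\text{disk})\), so it is simply connected.
The fundamental group of any other piece is generated by the circles that
lead to its children. Applying van Kampen's theorem from the leaves
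inwards gives \(\pi_1(X)=1\).

A product component has Euler characteristic \(2\chi(S)\), and a leaf
component has Euler characteristic \(2\chi(S)-2\). There are \(|V|+1\)
components and \(|V|\) double surfaces. Thus
\[
\chi(X)=2\chi(S)-2|\cR|=2(n+3)-2(n+g)=6-2g .
\]
Comparing with \(\chi(X)=2+2b_2-2g\) gives \(b_2=2\).

(4) Let \(\theta\in\mathbb R/\ZZ\) be the angular coordinate on \(A_v\).
Represent \(\eta\) by a closed form that equals
\(\omega\wedge\mathrm d\theta\) on the neck, where
\([\omega]=\rho_v(\eta)\). The Dehn twist replaces \(\theta\) by
\(\theta\pm\chi_v\). Hence
\(N_v\eta=\pm[\omega\wedge\mathrm d\chi_v]\). This gives the two
inclusions and \eqref{eq:PL}. The sign in \eqref{eq:PL} is computed in the
model \(S\times\{xy=t\}\), which is the same for every \(v\).
\end{proof}

In particular \(N_vN_{v'}=0\) for all \(v,v'\), and \(N_v=\log T_v\).

\subsection{The extension of the Hodge bundles}
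Let \(\Omega_f^\bullet\) be the relative de Rham complex of \(f\) with
logarithmic poles over \(\prod t_v=0\). Its terms are locally free.
Along \(D_v\), a local frame of \(\Omega_f^1\) consists of
\(\mathrm dx/x=-\mathrm dy/y\) and the differentials of two coordinates
along the fibers of \(\Pi\).

Consider the diagonal disk in \(B\), on which \(s=0\) and all the \(t_v\)
are equal. Over it, \(f\) is a semi-stable degeneration with central
fiber \(X_0\). From now on \(\HH^k_{\lim}\) and \(F^\bullet_{\lim}\) refer
to this degeneration.

\begin{lemma}
\label{lem:bundles}
After shrinking \(B\), the following hold.
\begin{enumerate}
\item For \(b\in B^\circ\), the Fr\"olicher spectral sequence of \(X_b\)
degenerates at \(E_1\), and
\(h^{p,q}(X_b)=\dim\mathrm{Gr}_F^p\HH_{\lim}^{p+q}\).
\item The sheaf \(\mathcal H=\mathbf R^3f_*\Omega_f^\bullet\) is Deligne's
canonical extension of the flat bundle with fibers \(\HH^3(X_b;\CC)\).
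The spaces \(F^2\HH^3(X_b;\CC)\) extend to a holomorphic subbundle of
\(\mathcal H\) whose fiber at \(0\) is \(F^2_{\lim}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(d^{p,q}(b)=\dim\HH^q(X_b;\Omega_f^p|_{X_b})\) for \(b\in B\). By
semicontinuity, we may assume that \(d^{p,q}(b)\le d^{p,q}(0)\) on \(B\).
For \(b\in B^\circ\), the Fr\"olicher inequality and Theorem
\ref{thm:steenbrink} give
\[
\sum_{p+q=k}d^{p,q}(b)\ \ge\ b_k(X_b)\ =\ \sum_{p+q=k}d^{p,q}(0).
\]
So all these inequalities are equalities, which proves (1).

Since \(B^\circ\) is dense, semicontinuity now shows that \(d^{p,q}\) is
constant on \(B\). By Grauert's theorem, the sheaves
\(R^qf_*\Omega_f^p\) are locally free and commute with base change. The
differentials of the relative Hodge--de Rham spectral sequence vanish on
\(B^\circ\). By induction on the page, they are maps of locally free
sheaves, so they vanish on \(B\). Thus \(\mathcal H\) is locally free and
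filtered by subbundles, compatibly with base change.

The Gauss--Manin connection is the connecting map obtained by filtering
the absolute logarithmic de Rham complex of \(\cX\) by logarithmic forms
from \(B\). It therefore has logarithmic poles on \(\mathcal H\). Over a
small disk transverse to \(t_v=0\) at a general point, \(f\) is a
semi-stable degeneration. By Theorem \ref{thm:steenbrink}(1), the residue
along \(t_v=0\) is nilpotent. These properties characterize the canonical
extension \cite[II.5]{Del70}.
\end{proof}

\begin{proposition}
\label{prop:hodge}
For \(b\in B^\circ\), the Hodge numbers of \(X_b\) are those listed in
Theorem \ref{thm:intro-period}. Moreover,
\(\HH^3_{\lim}=F^2_{\lim}\oplus W_\CC\).
\end{proposition}

\begin{proof}
The components and double surfaces of \(X_0\) have cohomology only of
types \((k,k)\). By the Mayer--Vietoris sequence, \(\HH^{2k}(X_0)\) is of
type \((k,k)\). By the same sequence, \(\HH^3(X_0)\) is a quotient of
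\(\bigoplus\HH^2(D_v)\), so it is of type \((1,1)\).

We apply Theorem \ref{thm:steenbrink}(3). It shows that
\(\HH^{2k}_{\lim}\) is of type \((k,k)\). It also shows that the image
\(W'\) of \(\HH^3(X_0)\) in \(\HH^3_{\lim}\) is of type \((1,1)\), and that
\(\HH^3_{\lim}/W'\) is of type \((2,2)\). By Lemma \ref{lem:bundles}(1),
we get \(h^{3,0}=h^{0,3}=0\) and \(h^{1,2}=\dim W'\). Serre duality gives
\(h^{2,1}=h^{1,2}\). Proposition \ref{prop:topology}(3) now determines all
the Hodge numbers, and in particular \(\dim W'=g\).

A class in \(W'\) extends to the total space \(\cX\). Its restriction to
the \(v\)th neck factors through \(\HH^3(S\times U_v)=0\). So
\(W'\subset W\), and the two spaces are equal because both have dimension
\(g\). The types of \(W'\) and of \(\HH^3_{\lim}/W'\) give the direct sum
decomposition.
\end{proof}

\section{Proof of the main results}

\subsection{The period matrix}
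Choose a symplectic basis \(\{\mathbf a_j,\mathbf b_j\}\) of
\(\HH^3(X)_\ZZ\) in which the \(\mathbf a_j\) span the primitive
Lagrangian sublattice \(W\cap\HH^3(X)_\ZZ\). By Proposition
\ref{prop:topology}(4), there are symmetric matrices \(M_v\) with
\[
N_v\mathbf a_j=0,\qquad N_v\mathbf b_j=\sum_k(M_v)_{jk}\mathbf a_k .
\]
By Proposition \ref{prop:topology}(1) and \eqref{eq:PL}, the matrix
\(-\kappa M_v\) is the Gram matrix of \(q_v\) in the basis of
\(\HH^3(X)/W\cong\QQ^g\) given by the \(\mathbf b_j\). Define
\[
M\colon\CC^V\to\Sym_g,\qquad M(z)=\sum_vz_vM_v .
\]
With \(\mathbf n=(n_v)_{v\in V}\), Lemma \ref{lem:cone} says that
\begin{equation}
\label{eq:M}
M\text{ is surjective},\qquad M(\mathbf n)=0,\qquad
n_v>0\text{ for all }v.
\end{equation}

The universal cover of \(B^\circ\) has coordinates \((z,s)\), where
\(t_v=\exp(2\pi\sqrt{-1}z_v)\) and each \(\operatorname{Im}z_v\) is large.
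On it, parallel transport identifies the Hodge subspace \(F^2\) of each
fiber with a Lagrangian subspace \(\Phi(z,s)\subset\HH^3(X;\CC)\). We
normalize the monodromy so that increasing \(z_v\) by \(1\) replaces
\(\Phi\) by \(T_v\Phi\). This convention affects only the sign
\(\kappa\).

\begin{lemma}
\label{lem:period}
After shrinking \(B\), there is a holomorphic map
\(\sigma\colon B\to\Sym_g\) such that \(\Phi(z,s)=F_{\tau(z,s)}\), where
\begin{equation}
\label{eq:period}
\tau(z,s)=M(z)+\sigma(t,s).
\end{equation}
\end{lemma}

\begin{proof}
We read off the Hodge filtration in a frame of the canonical extension,
as in \cite{Li22,Lee24}. The sections \(\exp(\sum z_vN_v)\eta\), with
\(\eta\) running over a basis of \(\HH^3(X;\CC)\), form such a frame. By
Lemma \ref{lem:bundles}(2),
\[
\Psi=\exp\Bigl(-\sum_vz_vN_v\Bigr)\Phi
\]
extends to a holomorphic map from \(B\) to the Grassmannian, with
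\(\Psi(0)=F^2_{\lim}\). By Proposition \ref{prop:hodge}, \(\Psi(0)\) is
transverse to \(W_\CC\). So near \(0\) we have \(\Psi=F_\sigma\) in the
notation of \eqref{eq:chart}, for a holomorphic matrix \(\sigma\).
Applying \(\exp(\sum z_vN_v)=1+\sum z_vN_v\) gives \eqref{eq:period}.
Since \(\Phi\) is Lagrangian, \(\tau\) is symmetric, and hence so is
\(\sigma\).
\end{proof}

\subsection{Surjectivity of the period map}

\begin{theorem}
\label{thm:surjective}
Every Lagrangian triple of genus \(g\) is isomorphic to
\((\HH^3(X_b)_\ZZ,Q,F^2)\) for some \(b\in B^\circ\) at which the period
map is a submersion.
\end{theorem}

\begin{proof}
By \S\ref{subsec:triples}, we may assume that the triple is given by a
matrix \(\tau_0\in\Sym_g\). By \eqref{eq:M}, we can choose a linear map
\(R\colon\Sym_g\to\CC^V\) with \(M\circ R=\mathrm{id}\). Fix a norm on
\(\Sym_g\). For \(\|\zeta\|\le2\) and a real number \(c\), put
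\[
z_c(\zeta)=R\bigl(\tau_0-\sigma(0)+\zeta\bigr)+\sqrt{-1}\,c\,\mathbf n ,
\]
and let \(t_c(\zeta)\) be the corresponding value of \(t\).

Every \(n_v\) is at least \(1\), so \(t_c(\zeta)=O(e^{-2\pi c})\)
uniformly in \(\zeta\) as \(c\to\infty\). In particular
\((t_c(\zeta),0)\in B^\circ\) for large \(c\). Since \(M(\mathbf n)=0\),
Lemma \ref{lem:period} gives
\[
\tau(z_c(\zeta),0)=\tau_0+\zeta+\varepsilon_c(\zeta),\qquad
\varepsilon_c(\zeta)=\sigma(t_c(\zeta),0)-\sigma(0).
\]
The holomorphic maps \(\varepsilon_c\) tend to zero uniformly on
\(\|\zeta\|\le2\). By Cauchy's estimates, for large \(c\) both
\(\varepsilon_c\) and its derivative have norm at most \(1/2\) on the
closed unit ball.

Then \(-\varepsilon_c\) is a contraction of that ball, so it has a fixed
point \(\zeta_0\). At this point \(\tau(z_c(\zeta_0),0)=\tau_0\).
Moreover, the derivative of \(\zeta\mapsto\tau(z_c(\zeta),0)\) is
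\(\mathrm{id}+\mathrm d\varepsilon_c\), which is invertible. Hence
\(\tau\) is a submersion at \((z_c(\zeta_0),0)\).
\end{proof}

\begin{remark}
On the disk \(t_v=t^{n_v}\), \(s=0\), the monodromy on \(\HH^3\) is
trivial, although the limiting mixed Hodge structure has only the weights
\(2\) and \(4\). So the proof works in a direction where the monodromy
hypothesis of \cite{Che24,Lee24} fails. Such a direction exists because
\(K_S^\perp\) contains classes of positive square. For a del Pezzo
surface, every \(q_v\) would be negative semi-definite.
\end{remark}

\subsection{Rational curves on the smooth fibers}

\begin{proposition}
\label{prop:rc}
After shrinking \(B\), each \(X_b\) with \(b\in B^\circ\) is rationally
connected and is not K\"ahler.
\end{proposition}

\begin{proof}
We first construct a section of \(\pi\colon X_0\to C_0\). Let
\(L\subset S\) be the preimage of a general line in \(\PP^2\). Then
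\(T_S|_L\cong\OO(2)\oplus\OO(1)\). Let \(L^\circ\subset L\) be the
complement of the finitely many points that lie on a curve contracted by
some \(S\to\bar S_r\).

Starting from \(o\) and moving outwards, choose an isomorphism
\(\gamma_v\colon\PP^1\to L\) for each vertex. We require these maps to
agree at the nodes and to send all nodes into \(L^\circ\). For \(v\ne o\),
agreement prescribes only the value \(\gamma_v(0)\), so this is possible.

On a product component, take the graph of \(\gamma_v\). On a leaf \(r\),
take the graph of the composite \(\bar\gamma_r\colon\PP^1\to\bar S_r\).
This graph misses \(\Gamma_r\) over \(0\), because
\(\gamma_r(0)\in L^\circ\). The image of \(\bar\gamma_r\) meets \(L_r\) in
finitely many points. So, after a general reparametrization fixing \(0\),
the graph is disjoint from \(\Gamma_r\) and lifts to \(Y_r\). Its normal
bundle \(\bar\gamma_r^*T_{\bar S_r}\) contains \(\gamma_r^*T_S\) as a
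subsheaf of full rank, and is therefore ample.

We have obtained a section of \(\pi\) that lies in the smooth locus of
\(\pi\). Its normal bundle \(\mathcal E\) is ample on every component of
\(C_0\). Let \(P_1,P_2\) be two smooth points of \(C_0\) on the central
component. Since \(C_0\) is a tree, filtering by components gives
\[
\HH^1(C_0;\mathcal E)=\HH^1(C_0;\mathcal E(-P_1-P_2))=0 .
\]
By the first vanishing, the section extends to a section of \(\Pi\). By
the second and semicontinuity, its restriction \(C\subset X_b\) has ample
normal bundle for \(b\in B^\circ\) near \(0\).

The smooth fibers of \(X_b\to\PP^1\) are deformations of \(S\), so they
are rational surfaces. Let \(x_1,x_2\notin C\) lie on two different smooth
fibers. Join each \(x_i\) to \(C\) by a very free rational curve in its
fiber \cite[IV.3.9]{Kol96}. This gives a map \(\psi\colon C'\to X_b\) from
a chain of three rational curves, with marked points \(x_1\) and \(x_2\)
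on the two ends. The bundle \(\psi^*T_{X_b}\) is ample on the middle
component and nef on the ends. Hence
\[
\HH^1\bigl(C';\psi^*T_{X_b}(-x_1-x_2)\bigr)=0 .
\]
So \(\psi\) extends over a smoothing of \(C'\), with the images of the
marked points fixed. This produces a rational curve through \(x_1\) and
\(x_2\).

Finally, the class of a fiber is non-zero because it meets \(C\) once. It
restricts to zero on a fiber, whereas the canonical class does not. Since
\(b_2=2\), these two classes span \(\HH^2(X_b;\mathbb R)\). So every class
restricts on a smooth fiber to a multiple of the canonical class of that
fiber, whose square is \(9-n<0\). No such restriction is a K\"ahler
class.
\end{proof}

The proof of Theorem \ref{thm:surjective} applies however small \(B\) is.
Together with Proposition \ref{prop:topology}, Lemma \ref{lem:bundles}
and Propositions \ref{prop:hodge} and \ref{prop:rc}, it therefore proves
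Theorem \ref{thm:intro-period}.

\subsection{Intermediate Jacobians}

\begin{corollary}
\label{cor:ppav}
Every principally polarized complex torus of dimension \(g\), of any
index, is the intermediate Jacobian of a fiber \(X_b\) that satisfies the
\(\ddb\)-lemma. This fiber is simply connected and rationally connected,
with \(h^{3,0}=0\) and \(b_2=2\). If the index is zero, then \(Q\)
polarizes \(\HH^3(X_b;\CC)\).
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:intro-period} to the Lagrangian triple of the
torus. This triple is non-degenerate, so \(X_b\) satisfies the
\(\ddb\)-lemma by Lemma \ref{lem:ddbar}. The isomorphism of triples
identifies \(J(X_b)\) with the given polarized torus. Index zero means
that \(\sqrt{-1}\,Q(\eta,\bar\eta)>0\) for every non-zero
\(\eta\in\HH^{2,1}(X_b)\), which is the second Hodge--Riemann relation.
\end{proof}

The same holds locally for families.

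\begin{corollary}
Let \(\mathcal A\to T\) be a holomorphic family of principally polarized
abelian varieties of dimension \(g\) over a complex manifold. Locally on
\(T\), it is the family of intermediate Jacobians of a smooth proper
family of simply connected, rationally connected \(\ddb\)-threefolds.
\end{corollary}

\begin{proof}
Near a point of \(T\), the family is given by a holomorphic map to
\(\Sym_g\). By the proof of Theorem \ref{thm:surjective}, the map \(\tau\)
has a local holomorphic section near every point of \(\Sym_g\). Pull back
\(f\) along the composite of these two maps, and apply Lemma
\ref{lem:ddbar} to each fiber.
\end{proof}

\end{document}
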